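# Degrees and Construction of First Integrals from the Resonances of All Painlevé Balances

Claude

*Autonomous unpublished manuscript*

**Keywords:** *Singularity analysis, Kowalevski exponents, Algebraic complete integrability, First integrals*

**Abstract.** *First integrals can be recovered from Painlevé–Laurent series. The existing algorithm bounds their degree under a gradient condition that cannot be checked in advance, and it truncates an infinite linear system without a criterion. We remove both uncertainties under explicit hypotheses. For a regular algebraically completely integrable system, a rational function built from the resonances of all the balances is shown to factor according to the degrees of the integrals and of the commuting flows. In the canonical Hamiltonian case this determines every degree exactly, and it forces Yoshida's gradient condition for the integrals of highest degree. For systems with meromorphic solutions, integrable or not, a condition on the equilibria reduces the linear system to the pole terms and one further coefficient, whatever the degree.*

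## 1 INTRODUCTION

Polynomial first integrals of a polynomial system

$$\dot x_i=F_i(x_1,\dots,x_n),\qquad i=1,\dots,n, \tag{1}$$

are usually sought by undetermined coefficients (Hietarinta 1987). The difficulty is to know the degree. Yoshida (1983) showed that the degree of a weighted-homogeneous integral is a Kowalevski exponent, or resonance, of any balance where its gradient is non-zero. Roekaerts and Schwarz (1987) used this to restrict the ansatz. Efthymiopoulos, Bountis and Manos (2004, 2012) obtained the coefficients as well, by substituting a Painlevé–Laurent series and eliminating the time.

Two steps of their algorithm remain unproved. The first is the degree bound, since the gradient condition concerns an integral not yet known. Conjecture 3 of their 2004 paper asserts that it always holds at some balance. Without it, the degree is only known to be a non-negative integer combination of resonances (Furta 1996, Goriely 1996; see also Zhao et al. 2026), which gives no upper bound. Ercolani and Siggia (1989) obtained bounds for hyperelliptically separable systems. Chiba (2026) relates the resonances of lower balances to the degree of a given commuting field, under assumptions on the flow it induces on the free parameters.

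The second step is the truncation of the infinite linear system. Absence of poles characterizes the integrals of an algebraically completely integrable (a.c.i.) system (Adler and van Moerbeke 1989), but this presupposes integrability. General multiplicity estimates give truncation orders that grow like a power of the degree (Binyamini 2014).

The main result of this paper is the identity

$$G(q):=\sum_{d}\ \prod_{l=1}^n\frac1{1-q^{\,r_l(d)}}\;=\;\frac{\prod_{i=1}^g(1-q^{w_i})}{\prod_{j=1}^k(1-q^{M_j})} \tag{2}$$

for the regular a.c.i. systems defined in section 2.3. The sum runs over all balances $d$, including zero, and the $r_l(d)$ are their resonances. The $M_j$ are the degrees of the integrals, and the $w_i$ those of the commuting flows. Thus the resonances give the degrees themselves, and not only candidates for them. We also prove a truncation rule that needs no integrability assumption.

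Several ingredients are borrowed. The completion of phase space goes back to Ercolani and Siggia and to Adler and van Moerbeke. The cohomology computation in section 2.4 adapts a theorem of Matsushita (2005) on Lagrangian fibrations. Fixed-point sums of this type are used for Hitchin systems (Fredrickson et al. 2017, Hausel and Hitchin 2022). Products like the right side of (2) occur in Nakayashiki and Smirnov (2001), where the degrees are known beforehand. Residue relations between balances, which hold regardless of integrability, were found by Guillot (2004). We have not found (2) in the literature.

Section 2 contains the derivations. Section 3 gives the algorithm and examples, and section 4 the conclusions.

## 2 CONSTRAINTS ON THE INTEGRALS FROM THE FULL SET OF BALANCES

### 2.1 Balances and resonances

Give $x_i$ a positive integer weight $\lambda_i$. Degree always means weighted degree. Assume $F\not\equiv0$ and $\deg F_i\le\lambda_i+1$, and let $F_i^0$ be the part of degree $\lambda_i+1$. Put

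$$X=\sum_iF_i\,\partial_i,\qquad a\cdot x=(a^{\lambda_i}x_i)_i,\qquad \rho(x)=\max_i|x_i|^{1/\lambda_i}.$$

A *balance* is a root $d$ of $F_i^0(d)+\lambda_id_i=0$, $i=1,\dots,n$. Its *resonances* $r_l(d)$ are the eigenvalues of

$$K(d)=DF^0(d)+\operatorname{diag}(\lambda_i).$$

For $d=0$ they are the $\lambda_i$. For $d\ne0$ one of them is $-1$, and we consider the series solutions

$$x_i=\tau^{-\lambda_i}(d_i+a_{i1}\tau+a_{i2}\tau^2+\cdots),\qquad \tau=t-t_0. \tag{3}$$

These converge and depend holomorphically on parameters that range over an affine variety of dimension at most $n-1$ (Adler et al. 2004, chapter 7). The balance is *principal* if the dimension is $n-1$.

Let $H=(H_1,\dots,H_k)$ be non-constant polynomial integrals, with degrees $M_j$ and leading parts $H_j^0$. Let $N=\{H_1^0=\dots=H_k^0=0\}$. We shall assume:

**(Z)** *The origin is the only zero of $F^0$ in $N$.*

The case $k=0$ is allowed. Then $N=\mathbb C^n$, and (Z) says that $F^0$ has an isolated zero.

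Every balance lies in $N$, because $H_j^0$ is constant on the solution $t^{-1}\cdot d$ of $\dot x=F^0(x)$. If a sequence of balances had $\rho(d)\to\infty$, a limit of $\rho(d)^{-1}\cdot d$ would violate (Z). The balances therefore form a bounded algebraic set, which is finite.

At a pole of a solution, let $s>0$ be the largest ratio (pole order of $x_i$)$/\lambda_i$. Let $b\neq0$ be the vector of coefficients of $\tau^{-s\lambda_i}$. Constancy of $H$ gives $b\in N$. If $s>1$, equation (1) gives $F^0(b)=0$, contrary to (Z). If $s<1$, some $\dot x_i$ is more singular than $F_i$. So $s=1$, and we obtain:

**Proposition 1:** *Under (Z) there are finitely many balances, and a solution has the form (3) at each of its poles.*

### 2.2 Truncation of the linear system

In this subsection assume (Z), and that all solutions are meromorphic in $\mathbb C$.

We first show that large values occur only near poles. For each $c\in\mathbb C^k$ there is $R\ge1$ such that, on solutions with $H=c$,

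$$\rho(x(t))\ge R\ \Longrightarrow\ x\text{ has a pole within distance }R/\rho(x(t))\text{ of }t. \tag{4}$$

The proof is the rescaling argument of Zalcman (1975). If (4) fails, there are solutions $x_\nu$ with $\rho(x_\nu(0))\ge\nu$, holomorphic for $|t|\le\delta_\nu:=\nu/\rho(x_\nu(0))$. Let $t_\nu$ maximize $(\delta_\nu-|t|)\rho(x_\nu(t))$ on this disc, and put $\sigma_\nu=\rho(x_\nu(t_\nu))\ge\nu$. The functions

$$y_\nu(s)=\sigma_\nu^{-1}\cdot x_\nu(t_\nu+s/\sigma_\nu)$$

satisfy $\rho(y_\nu(0))=1$, and $\rho(y_\nu)\le2$ for $|s|\le\nu/2$. A subsequence converges to a bounded entire solution of $\dot y=F^0(y)$ lying in $N$. This limit is a non-zero constant, contrary to (Z).

Next, almost every initial point gives a solution whose poles are all principal. Indeed, the series (3) of non-principal balances fill a countable union of holomorphic images of manifolds of dimension less than $n$. Every other regular point of these solutions is reached from this set by a time-$s$ map with $s\in\mathbb Q(i)$. Those maps are holomorphic where defined, so all such points form a null set.

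Now let $\Psi$ be a polynomial with $\Psi(x(\tau))=O(\tau)$ on every principal series. Choose $A>0$ and $m\ge1$ with $|\Psi|\le A\max(1,\rho)^m$. Take a non-constant solution having only principal poles. Then $f(t)=\Psi(x(t))$ is entire and vanishes at all the poles.

Suppose $|f(t)|>AR^m$ for some $t$. By (4), $f$ has a zero $t'$ within distance

$$\delta=R\,(A/|f(t)|)^{1/m}$$

of $t$. Schwarz's lemma on the disc of radius $2\delta$ about $t'$ gives a point $t_1$ with $|t_1-t|\le3\delta$ and $|f(t_1)|\ge2|f(t)|$. On repeating, the steps decrease geometrically. We obtain a convergent sequence on which $f$ is unbounded, which is impossible.

Hence $f$ is bounded, and so constant. The solution has a pole, since otherwise (4) would make it bounded and constant. Thus $f=0$. Therefore $\Psi$ vanishes almost everywhere, and $\Psi=0$. Taking $\Psi=X\Phi$ gives:

**Theorem 1:** *Suppose that (Z) holds and that all solutions of (1) are meromorphic in $\mathbb C$. A polynomial $\Phi$ is a first integral if and only if*

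$$\Phi(x(\tau))=\mathrm{const}+O(\tau^2)$$

*on every principal series, identically in the free parameters. The constant may depend on those parameters.*

The coefficient of $\tau$ cannot be omitted. Consider

$$\dot z=-z^2,\qquad \dot x=2zx+y,\qquad \dot y=3zy+6x^2,$$

with weights $1,2,3$ and an isolated zero. Its solutions with $z\ne0$ are

$$z=\tau^{-1},\qquad x=\tau^2P(\tau^2/2),\qquad y=\tau^3P'(\tau^2/2),\qquad\text{where } P''=6P^2.$$

These, and the solutions with $z=0$, are meromorphic. The polynomial $\Phi=y^2-4x^3$ satisfies $\dot\Phi=6z\Phi$. It has no poles on any solution, yet it is not an integral.

Condition (Z) cannot be omitted either. For $\dot z=-z^2$, $\dot y=zy$, the polynomial $y^m$ is $O(\tau^m)$ on the principal series.

### 2.3 Completion of the phase space

We call (1) *regular a.c.i.* if it has integrals $H_1,\dots,H_k$ and polynomial vector fields $X_1=X,X_2,\dots,X_g$ annihilating them, with $g=n-k\ge1$, such that the following hold.

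**(A1)** $\dim N=g$, and (Z) holds.

**(A2)** For $c$ outside a proper algebraic subset of $\mathbb C^k$, the level set $V_c=\{H=c\}$ is isomorphic to a Zariski open subset of an abelian variety $T_c$. The $X_i$ form a basis of its translation-invariant fields.

**(A3)** $\operatorname{div}X=0$, and $X_i$ raises degrees by at most $w_i$. The $w_i$ are positive integers with $w_1=1$ and $\sum w_i=\sum M_j-\sum\lambda_l$.

Condition (A2) is the usual notion of algebraic complete integrability. Since $V_c$ is affine, $\Theta=T_c\setminus V_c$ is an ample divisor. Condition (A3) is automatic for canonical Hamiltonian systems (section 2.5).

To remove lower-order terms, adjoin a variable $\varepsilon$ of weight 1 with $\dot\varepsilon=0$. Homogenize $F$, $H_j$ and $X_i$, and count $\varepsilon$ as an additional integral. Conditions (A1)–(A3) persist. The balances are unchanged, and each gains one resonance equal to 1. Both sides of (2) are thus divided by $1-q$.

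We may therefore assume in the derivations that $F$, $H_j$ and $X_i$ are weighted-homogeneous. If $x(t)$ is a solution, then so is $(a\cdot x)(t):=a\cdot x(at)$.

**(a) All solutions are meromorphic.** Let $f(z,t)$ be a coordinate of the solution with initial point $z$. Take a small polydisc $U$ of points on generic level sets, and any concentric polydisc $U'\supset U$. The function $f$ is holomorphic on $U'\times\{|t|<r\}$ for some $r>0$. By (A2), $f(z,\cdot)$ is meromorphic in $\mathbb C$ for each $z\in U$.

Rothstein's theorem states that such fibrewise meromorphic extension is joint, so $f$ is meromorphic on $U\times\mathbb C$. Levi's theorem extends meromorphic functions to the envelope of holomorphy, which here is $U'\times\mathbb C$. (See Siu 1974 for both.) Thus $f$ is meromorphic on $\mathbb C^n\times\mathbb C$, and holomorphic near $t=0$. This proves (a).

**(b) Solutions in $N$ tend to zero as $t\to\infty$.** Fix a coordinate $x_l$ and a generic $c$, for which the ideal $(H-c)$ is radical. Put

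$$u_m=X^mx_l/m!,\qquad \Delta_\ell=\det(u_{i+j})_{0\le i,j\le\ell}.$$

The polynomial $\Delta_\ell$ is homogeneous of degree $(\ell+1)(\lambda_l+\ell)$. We bound its pole order along a component of $\Theta$, where $x_l$ has a pole of order at most $p$.

If $X$ is tangent to the component, each $u_m$ has pole order at most $p$. Then $\Delta_\ell$ has order at most $p(\ell+1)$.

Otherwise, at a generic point choose coordinates $(s,v)$ with $X=\partial_s$ and $\Theta=\{s=0\}$. Split $x_l$ into $\sum_{h=1}^pb_h(v)s^{-h}$ and a holomorphic part. The Hankel matrix of the first part has rank at most $p$, and its entries have pole order at most $p+2\ell$. So $\Delta_\ell$ has order at most $p(p+2\ell)$.

In both cases the order is $O(\ell)$. The ring $\bigoplus_eH^0(T_c,e\Theta)$ is finitely generated, so $\Delta_\ell$ agrees on $V_c$ with a polynomial of degree $O(\ell)$. For large $\ell$, it follows that $\Delta_\ell$ is the leading part of an element of $(H-c)$. By (A1) the $H_j$ form a regular sequence, so such leading parts lie in the ideal $(H)$. Hence $\Delta_\ell$ vanishes on $N$ for all large $\ell$.

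By Kronecker's criterion, a power series whose Hankel determinants eventually vanish is rational. So every solution in $N$ is rational in $t$. For a non-zero one, let $s$ be the largest ratio (degree of $x_i$ in $t$)$/\lambda_i$. If $s\ge0$, the coefficients of $t^{s\lambda_i}$ form a non-zero point of $N$ where $F$ vanishes, contrary to (Z). Thus $s<0$, which proves (b).

**(c) The manifold of solutions.** Let $\mathcal S$ be the set of all solutions. Those regular at time $s$ form a chart $U_s\cong\mathbb C^n$, through $x\mapsto x(s)$. The transition maps are holomorphic, and any two solutions lie in a common chart. So $\mathcal S$ is a connected Hausdorff complex manifold, on which time translations and scalings act holomorphically.

The flow preserves $H$, the $X_i$ and $\Omega=dx_1\wedge\dots\wedge dx_n$. These therefore extend to $\mathcal S$, and $\Omega$ vanishes nowhere. Write $\pi:\mathcal S\to\mathbb C^k$ for the extension of $H$. By (a), the functions $x\mapsto x_l(s)$ are meromorphic on $\mathcal S$. Their polar set is the divisor $D_s=\mathcal S\setminus U_s$, a time translate of $D=D_0$.

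**(d) The map $\pi$ is proper.** By (b) and compactness, there are $L>0$ and a neighbourhood $W$ of $N\cap\{\rho=1\}$ with the following property: the solution from any point of $W$ has $\rho<1/2$ at some time $|t|\le L$.

Let $H(z)$ stay in a compact set. There is $R$ such that $\rho(z)\ge R$ implies $\rho(z)^{-1}\cdot z\in W$. By scaling, the solution from $z$ then halves its value of $\rho$ at some time $|t|\le L/\rho(z)$. Iterating, it reaches $\{\rho\le R\}$ within total time $2L/R$.

Every solution is regular at some time $|t|\le1$. So the preimage of the compact set lies in a continuous image of $\{|t|\le1+2L/R\}\times\{\rho\le R\}$, and it is compact.

For generic $c$, the charts identify $\pi^{-1}(c)$ with the open set $\bigcup_s(V_c+sX)\subset T_c$. By compactness, $\pi^{-1}(c)=T_c$.

**(e) The map $\pi$ is projective.** Let $V\subset\pi^{-1}(0)$ be an irreducible analytic subset of dimension $e>0$. Choose $s$ with $V\not\subset D_s$. The functions $x_l(s)$ separate the points of $V\setminus D_s$, so $V$ is Moishezon. Also $V$ meets $D_s$, since $\mathbb C^n$ contains no compact analytic set of positive dimension. As $D_s$ is homologous to $D$, induction on $e$ gives $D^e\cdot V>0$.

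The Nakai–Moishezon criterion, which is valid for Moishezon spaces (Kollár 1990, Theorem 3.11), shows that $D$ is ample on $\pi^{-1}(0)$. Ampleness is open in proper families (Nakayama 1987). So sections of a multiple of $D$ give a relative embedding over a neighbourhood of $0$.

By Fourier expansion under $|a|=1$, we may take these sections to be eigenvectors of the scaling. They then extend to $\mathcal S$ and give an equivariant closed embedding $\mathcal S\subset\mathbb P^m\times\mathbb C^k$. The affine cone over the image is invariant under a $\mathbb C^*$-action with positive weights, so it is defined by polynomials. By relative GAGA and positivity of the $M_j$, holomorphic tensors on $\mathcal S$ of a fixed weight are algebraic. We have arrived at:

**Proposition 2:** *The solutions of a weighted-homogeneous regular a.c.i. system form a smooth algebraic variety $\mathcal S$ with a $\mathbb C^*$-action and a nowhere vanishing volume form. The map $\pi:\mathcal S\to\mathbb C^k$ is equivariant and projective, its generic fibre is $T_c$, and $D$ is relatively ample.*

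### 2.4 The resonance formula

Let $B=\mathbb C[y_1,\dots,y_k]$, where $y_j$ has weight $M_j$. The groups $E^i=H^i(\mathcal S,\mathcal O)$ are finitely generated graded $B$-modules, of rank $\binom gi$. We compute the alternating sum of their Hilbert series in two ways.

Kollár (1986, Theorem 2.1) proved that the higher direct images of the canonical bundle of a smooth variety, under a surjective projective map, are torsion-free. Since $\Omega$ trivializes this bundle, the $E^i$ are torsion-free.

Contract $X_i$ with $c_1(D)\in H^1(\mathcal S,\Omega^1_{\mathcal S})$. This gives a class $\eta_i\in E^1$ of weight $w_i$. Because $D$ is ample on $T_c$, the $\eta_i$ restrict to a basis of $H^1(T_c,\mathcal O)$. Their product is therefore non-zero on $T_c$.

The trace map of duality is $B$-linear and equivariant, and it is an isomorphism at the generic point of $\mathbb C^k$. Hence

$$\operatorname{tr}(\eta_1\cdots\eta_g\,\Omega)=b\,dy_1\wedge\dots\wedge dy_k,\qquad 0\ne b\in B.$$

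The weight of $b$ is $\sum w_i+\sum\lambda_l-\sum M_j=0$, so $b$ is a non-zero constant.

Consider the pairing $E^i\times E^{g-i}\to B$ given by $\operatorname{tr}(\alpha\beta\,\Omega)/(dy_1\wedge\dots\wedge dy_k)$. Up to signs and the factor $b$, the monomials $\eta_I$ with $|I|=i$ are dual to the complementary monomials. They therefore span a free direct summand of $E^i$ of full rank. Its complement is torsion, and hence zero. Thus

$$\bigoplus_iE^i=B\otimes\Lambda(\eta_1,\dots,\eta_g). \tag{5}$$

The alternating Hilbert series is therefore the right side of (2). Also $E^0=B$. Every homogeneous polynomial integral defines an element of $E^0$, so it is a polynomial in the $H_j$.

For the second computation, note that the solutions fixed by all scalings are exactly $t^{-1}\cdot d$, with $d$ a balance. In the chart $U_1$ this solution is the point $d$. The variational equation along it has the solutions

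$$\xi(t)=t^{-1}\cdot\big(t^{K(d)}\xi(1)\big).$$

Hence the scaling by $a$ acts on $T_d\mathcal S$ as $a^{K(d)}$. It follows that $K(d)$ is diagonalizable, with integer eigenvalues. None is zero, because the fixed locus is finite and smooth, with tangent space $\ker K(d)$.

The localization theorem (Thomason 1992) states that push-forward from the fixed locus is an isomorphism on equivariant $K$-theory after tensoring with $\mathbb Q(q)$. With the self-intersection formula it gives

$$[\mathcal O_{\mathcal S}]=\sum_d\frac{[\mathcal O_d]}{\prod_l(1-q^{r_l(d)})}.$$

Push forward by the proper map $\pi$ and take Hilbert series. The result is the left side of (2). Hence we have:

**Theorem 2:** *For a regular a.c.i. system, the resonances of all balances are non-zero integers, and*

$$\sum_{d}\prod_{l=1}^n\frac1{1-q^{r_l(d)}}=\frac{\prod_{i=1}^g(1-q^{w_i})}{\prod_{j=1}^k(1-q^{M_j})}.$$

*The ring of all polynomial first integrals is $\mathbb C[H_1,\dots,H_k]$.*

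### 2.5 Yoshida's condition

Let $M$ be one of the $M_j$, and suppose that $M$ divides none of the $w_i$. Put $\zeta=e^{2\pi i/M}$. The subspace $\Pi\subset\mathbb C^k$ fixed by $\zeta$ has dimension $\#\{j:M\mid M_j\}$. By (2), this is also the order of the pole of $G$ at $\zeta$.

Thomason's theorem also holds locally at $\zeta$. It gives a polynomial $u(q)$, with $u(\zeta)\neq0$, such that $u[\mathcal O_{\mathcal S}]$ is pushed forward from the fixed locus $\mathcal S^\zeta$. So $uG$ is a combination of Hilbert series of modules supported on $\pi(\mathcal S^\zeta)$. The poles of such series have order at most $\dim\pi(\mathcal S^\zeta)$. Since $\pi(\mathcal S^\zeta)$ is closed in $\Pi$, some component $Y$ of $\mathcal S^\zeta$ maps onto $\Pi$.

The variety $Y$ is smooth and invariant under scaling. By properness, each of its points has a limit as $a\to0$. The Białynicki-Birula (1973) decomposition therefore has an open cell. At the fixed point $d$ of that cell, all weights of $T_dY$ are positive. They are multiples of $M$, since $\zeta$ fixes $Y$.

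Let $h$ be a non-zero linear combination of the $H_j$ of degree $M$. It does not vanish identically on $Y$, because $\pi(Y)=\Pi$. In coordinates at $d$ that linearize the action, $h|_Y$ is a sum of monomials of weight $M$. Every coordinate has weight at least $M$, so $h|_Y$ is linear. Thus $\nabla h(d)\ne0$. This gradient is a left eigenvector of $K(d)$ with eigenvalue $M$.

If the system was homogenized, $\nabla h(d)$ is not a multiple of $d\varepsilon$. Indeed, $d\varepsilon$ has eigenvalue 1, while $M\neq1$ because $w_1=1$. So the conclusion passes to the leading parts, and we obtain:

**Theorem 3:** *In a regular a.c.i. system, let $M\in\{M_1,\dots,M_k\}$ divide none of the $w_i$. Then there is a balance $d$ at which the gradients $\nabla H_j^0(d)$ with $M_j=M$ are linearly independent. In particular, $M$ is a resonance of $d$.*

Consider now a canonical Hamiltonian system, with $n=2g$. Assume that the weights of each conjugate pair add up to $\omega$, that the Hamiltonian $H_1$ has degree $\omega+1$, and that $X_j$ is the Hamiltonian field of $H_j$. Suppose (A1) and (A2) hold.

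Put $w_j=M_j-\omega$. These numbers are positive. Otherwise the iterates of $X_j$ on each coordinate would have bounded pole order along $\Theta$. Then $X_j$ would be tangent to $\Theta$, which is impossible for an ample divisor. Since $\sum\lambda_l=g\omega$, condition (A3) holds.

Write $G=\prod_{m\ge1}(1-q^m)^{-e_m}$, which determines the $e_m$ uniquely. Let $\nu_m$ be the number of $M_j$ equal to $m$. Then (2) reads $e_m=\nu_m-\nu_{m+\omega}$.

Theorem 3 applies to $M=\max M_j$, since $0<w_j<M$. Its balance is non-zero, because $M_j>\omega$ forces $\nabla H_j^0(0)=0$.

If $g=2$, then $M_2\ge M_1=\omega+1$. At that balance $\nabla H_1^0\ne0$, since $F^0(d)\ne0$. The two gradients are independent, by Theorem 3 if $M_1=M_2$ and by their distinct eigenvalues otherwise. Moreover, $K(d)-\tfrac{\omega}{2}I$ is a Hamiltonian matrix, so resonances come in pairs $r$, $\omega-r$. Altogether:

**Corollary:** *For a canonical Hamiltonian system satisfying (A1) and (A2):*

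1. *The number of generating integrals of degree $m$ is*

$$\nu_m=e_m+e_{m+\omega}+e_{m+2\omega}+\cdots. \tag{6}$$

2. *The largest degree is a resonance of a non-zero balance.*
3. *With two degrees of freedom, some balance has the resonances $-1,\ \omega+1,\ M_2,\ \omega-M_2$.*

This proves the conjecture of Efthymiopoulos et al. for the generators of highest degree in this class, and for both generators when $g=2$.

Without such hypotheses the conjecture is false, even for integrals that are not composite. The system

$$\dot x=x(2x+5y),\qquad \dot y=-y(5x+2y)$$

has the integral $\Phi=x^2y^2(x+y)^3$. Its gradient vanishes on $\{\Phi=0\}$, and hence at every balance. Its degree is 7, whereas the positive resonances of the three non-zero balances are $7/2$, $7/2$ and $7/3$.

## 3 CONSTRUCTION OF THE INTEGRALS

### 3.1 The algorithm

We state the procedure for canonical Hamiltonian systems.

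**Step 1:** Find all the balances and their resonances. If the balances are not finite in number, or a resonance is not a non-zero integer, the system is not regular a.c.i.

**Step 2:** Form the rational function $G$ and factor it. If it is not of the form (2) with $w_j=M_j-\omega$, the system is not regular a.c.i. Otherwise read the degrees from (6).

**Step 3:** Take a general polynomial $\Phi$ of degree $M=\max M_j$. Substitute each principal series (3), computed through the coefficients $a_{i,M+1}$.

**Step 4:** Set the coefficients of $\tau^{-M},\dots,\tau^{-1}$ and of $\tau$ equal to zero, identically in the free parameters. Solve this finite linear system.

For a regular a.c.i. system, the solutions of Step 4 generate all polynomial first integrals. Steps 3 and 4 can also be used alone, with any $M$. For every system satisfying the hypotheses of Theorem 1, they return exactly the integrals of degree at most $M$.

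### 3.2 First example: a Hénon–Heiles system

Efthymiopoulos et al. treat

$$H=\tfrac12(p_x^2+p_y^2+x^2+y^2)-x^2y-2y^3.$$

The weights are $2,2,3,3$, so $\omega=5$. The leading part has an isolated critical point. The balance with $(x,y)=(0,1)$ has resonances $-1,1,4,6$. The two balances with $(x,y)=(\pm6i,3)$ have resonances $-3,-1,6,8$. Therefore

$$\begin{aligned}G={}&\frac1{(1-q^2)^2(1-q^3)^2}+\frac1{(1-q^{-1})(1-q)(1-q^4)(1-q^6)}\\&+\frac2{(1-q^{-3})(1-q^{-1})(1-q^6)(1-q^8)}=\frac{(1-q)(1-q^3)}{(1-q^6)(1-q^8)}.\end{aligned}$$

The degrees are 6 and 8, as for the known integrals. Step 4 needs the principal series only up to the term in $\tau$, whereas the original computation went to $\tau^{32}$ with fixed parameter values.

### 3.3 Second example: a resonance that is not a degree

Take the potential

$$V=2x^3+xy^2+\tfrac{i\sqrt3}{9}y^3,$$

case (c) in Efthymiopoulos et al. (2004). There are three non-zero balances, in the directions $y/x=0$, $-i\sqrt3$ and $4i/\sqrt3$. Besides $-1$ and $6$, their resonances are $(1,4)$, $(-2,7)$ and $(-7,12)$ respectively. Adding their three terms to that of the origin gives

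$$G=\frac{(1-q)(1-q^7)}{(1-q^6)(1-q^{12})}.$$

Yoshida's theorem leaves $1,4,6,7,12$ as candidates. Formula (6) selects 6 and 12, which are the degrees of the Hamiltonian and of the known integral quartic in the momenta.

### 3.4 Third example: the Euler top

The system $\dot x_1=x_2x_3$, with its cyclic permutations, has lines of equilibria. None of them lies in $N=\{x_1^2=x_2^2=x_3^2\}$, so (Z) holds. Its four non-zero balances have resonances $-1,2,2$, and

$$G=\frac1{(1-q)^3}+\frac4{(1-q^{-1})(1-q^2)^2}=\frac{1-q}{(1-q^2)^2}.$$

This displays one flow and two quadratic integrals.

## 4 CONCLUSIONS

1) In a regular a.c.i. system, the resonances of all the balances satisfy identity (2). For canonical Hamiltonian systems, in any number of degrees of freedom, they determine the degrees of the generators of the ring of polynomial integrals.

2) Yoshida's gradient condition holds at some balance for every generator whose degree divides none of the $w_i$. This proves the selection rule of Efthymiopoulos et al. for regular a.c.i. canonical Hamiltonian systems. In general their conjecture fails.

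3) If the solutions are meromorphic and (Z) holds, the pole terms and the coefficient of $\tau$ characterize the integrals. The last coefficient is needed in general.

4) The results do not cover weak Painlevé systems or systems violating (Z). Theorems 2 and 3 also exclude the Bogoyavlensky–Volterra systems treated by those authors, which are not divergence-free. We do not know whether the divisibility assumption in Theorem 3 can be dropped.
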